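\documentclass[10pt]{amsart}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{slices}}
\newtheorem*{thmB}{Theorem~\ref{axis}}
\newtheorem*{thmC}{Theorem~\ref{algorithm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Cheapest paths and slices of tight geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Webb's theorem that slices of tight geodesics in the curve graph have size at most exponential in the complexity of the surface. The main observation is that if the edges of one geodesic are made half as expensive as all other edges, then a shortest path among the cheapest ones is automatically filling.

We also deduce directly from the bound that stable lengths of pseudo-Anosovs are rational with bounded denominators, and that they can be computed.
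\end{abstract}

\maketitle

\section{Introduction}

Harvey's curve complex \cite{Harvey} records which curves on a surface can be made disjoint. Masur--Minsky showed that it is hyperbolic \cite{MM1}. To make up for its lack of local finiteness they singled out the \textit{tight geodesics}, only finitely many of which join two given curves \cite{MM2}.

Bowditch \cite{Bow08} made this finiteness uniform and deduced that the action of the mapping class group is acylindrical. Webb \cite{Webb} then showed that the best bounds in Bowditch's theorem grow exponentially with the complexity of the surface.

Our purpose is to give a short proof of Webb's upper bound, using only slim triangles and basic surface topology.

\subsection{Slices of tight geodesics}

The terminology is explained in Sections \ref{sec:background} and \ref{sec:tightness}. For curves $a,b$ and $r\geq 0$, let $G(a,b;r)$ consist of all curves appearing in tight multigeodesics that start at a curve of $N_r(a)$ and end at a curve of $N_r(b)$. Put $G(a,b)=G(a,b;0)$.

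\begin{thmA}
Let $\delta\geq 3$ be a hyperbolicity constant for the curve graphs of all surfaces $S$ with $\xi(S)\geq 2$. There is an integer $K$, depending only on $\delta$, such that the following hold for every such $S$, all curves $a,b$, and every curve $c$ on a multigeodesic from $a$ to $b$.
\begin{enumerate}
\item $|G(a,b)\cap N_{2\delta}(c)|\leq K^{\xi(S)}$.
\item If $r\geq 0$ and $d(c,\{a,b\})>r+10\delta+1$, then $|G(a,b;r)\cap N_{2\delta}(c)|\leq K^{\xi(S)}$.
\end{enumerate}
\end{thmA}

This is \cite[Theorem 6.2]{Webb}, except that (1) is stated there for the smaller ball $N_\delta(c)$. The intersections above are called \textit{slices}. By the examples of \cite[Section 6.2]{Webb}, no subexponential bound is possible. The theorem yields effective constants for acylindricity and, through Bell--Fujiwara \cite{BF}, for the asymptotic dimension of the curve graph; see \cite{Webb}.

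\subsection{Earlier proofs}

Bowditch's argument passes to limits of hyperbolic $3$--manifolds and gives no explicit bound. Shackleton \cite{Shack} gave explicit bounds that depend on the intersection number of $a$ and $b$. After Webb, Watanabe \cite{Wat} bounded slices using the bounded geodesic image theorem and an induction on complexity and distance. He needs only $3\delta+2$ in place of $10\delta+1$, but his bound is weaker. As far as we know, Webb's is the only earlier proof of the exponential bound.

We keep two of Webb's ideas: filling multipaths, and counting them by means of filling multiarcs. Section \ref{sec:arcs} is a condensed form of his count. The simplification is in the rest of the argument, and has two parts.

First, one needs a filling path which has prescribed endpoints and contains a prescribed piece of a geodesic. In \cite[Section 5]{Webb} it is built by concatenating three geodesics, repairing each corner through a case analysis of up to four successive shortcuts, and gluing the results. We obtain it at once as a path of least cost (Lemma \ref{cheap}).

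Second, Webb makes this path tight everywhere. For that he extends the Masur--Minsky tightening procedure, proving that it keeps a multipath filling and does not spoil tightness at neighbouring terms. We never produce a tight path. A single sweep from left to right already picks up each term at which the original path was tight (Lemma \ref{sweep}).

\subsection{Stable lengths}

The \textit{stable length} of a mapping class $\phi$ is $\|\phi\|=\lim_{n\to\infty}d(a,\phi^n a)/n$, for any curve $a$. We finish by recovering the main application in \cite{Webb}.

\begin{thmB}
For every pseudo-Anosov $\phi$ there is $k$ with $1\leq k\leq K^{\xi(S)}$ such that $\phi^k$ preserves a bi-infinite geodesic. In particular so does $\phi^m$, where $m=(K^{\xi(S)})!$.
\end{thmB}

Webb deduces his version \cite[Theorem 6.3]{Webb} from \cite[Lemma 3.4]{Bow08}, where $k$ is bounded by the square of the bound on slices. We give a direct argument.

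\begin{thmC}
There is an algorithm which, given $S$ and a pseudo-Anosov $\phi$, computes $\|\phi\|$.
\end{thmC}

This is \cite[Theorem 6.6]{Webb}. Bell--Webb \cite{BW} have since achieved polynomial running time for a fixed surface.

\section{Background}\label{sec:background}

Throughout, $S$ is an orientable surface of genus $g$ with $p$ punctures, and its \textit{complexity} $\xi=\xi(S)=3g+p-3$ is at least $2$. Thus $|\chi(S)|\leq \xi+1\leq 3\xi/2$. For the standard facts on curves and arcs see \cite[Chapter 1]{FM}.

By a \textit{curve} we mean an essential, non-peripheral simple closed curve, up to isotopy. Curves, arcs, or collections of these \textit{miss} each other if they can be made disjoint, and \textit{cut} each other if not. In particular a curve misses itself. A \textit{multicurve} is a non-empty set of curves that pairwise miss; it has at most $\xi$ elements. We fix a complete hyperbolic metric of finite area on $S$ and draw multicurves as geodesics, so that they form no bigons.

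In the \textit{curve graph} the vertices are the curves, and edges of length one join distinct curves that miss. We write $d$ for its metric, $N_r$ for closed $r$-neighbourhoods, and $[u,v]$ for a choice of geodesic. It is \textit{$\delta$-hyperbolic} if each side of a geodesic triangle lies within $\delta$ of the union of the other two. Each side of a geodesic quadrilateral then lies within $2\delta$ of the other three. A single $\delta$ works for all $S$ \cite{Aou,Bow14,CRS,HPW}.

A \textit{multipath} of length $n$ is a sequence of multicurves $w_0,\dots,w_n$, each missing the next. It is a \textit{multigeodesic} if every choice of one curve from each term gives a geodesic.

For multicurves $m,m'$, let $F(m,m')$ be a closed regular neighbourhood of $m\cup m'$, together with those complementary components that are discs or once-punctured discs. A curve misses both $m$ and $m'$ exactly when it can be isotoped off $F(m,m')$. If no curve does so, then $F(m,m')=S$ and we say that $m$ and $m'$ \textit{fill}. Otherwise the boundary components define a multicurve $\partial F(m,m')$. Two curves fill exactly when their distance is at least $3$.

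\begin{lem}\label{boundary}
Suppose that $m$ and $m'$ do not fill, and let $Z$ be the set of curves that miss both.
\begin{enumerate}
\item $\partial F(m,m')$ consists of the curves of $Z$ that miss every curve of $Z$.
\item A curve that misses $\partial F(m,m')$ either belongs to $Z$ or misses every curve of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=F(m,m')$, so $Z$ is the set of curves that can be drawn in $S-F$. Such a curve misses all the others if it is parallel to a boundary component, and otherwise it is cut by some curve in the same component of $S-F$. This is (1). For (2), a curve missing $\partial F$ can be drawn in $S-F$ or in $F$.
\end{proof}

\section{Tightness}\label{sec:tightness}

Here we attach to each filling multipath a sequence of multicurves that contains all of its tight terms. These sequences are what we shall count.

\begin{defn}
A multipath $w_0,\dots,w_n$ is \textit{filling} if $w_i$ and $w_l$ fill for all $l\geq i+3$. It is \textit{tight at $j$}, where $0<j<n$, if every curve that misses $w_{j-1}$ and $w_{j+1}$ also misses $w_j$. It is \textit{tight} if this holds for all $0<j<n$.
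\end{defn}

This is Bowditch's form of tightness. Masur--Minsky and Webb ask that $w_j=\partial F(w_{j-1},w_{j+1})$, which implies it by Lemma \ref{boundary}(1). So our bounds hold for both definitions.

The \textit{sweep} of a multipath $w_0,\dots,w_n$ is the sequence
\[ s_0=w_0,\qquad s_i=\partial F(s_{i-1},w_{i+1})\quad (0<i<n). \]
It is well defined: inductively $s_{i-1}$ misses $w_i$, as does $w_{i+1}$, so $s_{i-1}$ and $w_{i+1}$ do not fill. The sweep is one pass of the tightening move of \cite[Lemma 4.5]{MM2}.

\begin{lem}\label{sweep}
Let $w_0,\dots,w_n$ be a filling multipath with sweep $(s_i)$.
\begin{enumerate}
\item If $l\geq i+3$ then $s_i$ and $w_l$ fill.
\item If the multipath is tight at $j$ then $w_j\subset s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w_i$ misses $s_{i-1}$ and $w_{i+1}$, Lemma \ref{boundary}(2) shows that for $0<i<n$,
\begin{equation}\tag{$*$}
\text{a curve missing $s_i$ either misses $w_i$, or misses both $s_{i-1}$ and $w_{i+1}$.}
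\end{equation}
By induction, a curve missing $s_i$ misses one of $w_0,\dots,w_i$. It therefore cuts $w_l$ for $l\geq i+3$, which proves (1).

For (2), let $z$ be any curve missing $s_{j-1}$ and $w_{j+1}$. By $(*)$ with $i=j-1$, or because $s_0=w_0$ if $j=1$, the curve $z$ misses $w_{j-1}$ or $w_j$. By tightness it misses $w_j$ in either case. As $w_j$ itself misses $s_{j-1}$ and $w_{j+1}$, Lemma \ref{boundary}(1) gives $w_j\subset s_j$.
\end{proof}

\section{Counting with multiarcs}\label{sec:arcs}

We now bound the number of sweeps with given length and endpoints, by the method of \cite[Section 4]{Webb}.

Let $s$ be a multicurve and let $S_s$ be the surface with boundary obtained by cutting $S$ along $s$. An \textit{arc} is an essential properly embedded arc in $S_s$, up to isotopies that keep its ends on $\partial S_s$. A \textit{multiarc} is a set of arcs that can be drawn disjointly. It has at most $3|\chi(S)|$ elements, the number of edges in an ideal triangulation of the interior of $S_s$. It is \textit{filling} if it cuts $S_s$ into discs and once-punctured discs.

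\begin{lem}\label{arcs}
At most $3^{18\xi}$ multiarcs miss a given filling multiarc $A$.
\end{lem}

\begin{proof}
We use the usual encoding of non-crossing chords by brackets. Fix a drawing of $A$ and cut $S_s$ along it into pieces. The boundary $\partial S_s$ falls into $2|A|$ segments, which we list in some order. In each unpunctured piece, mark a point on a side coming from $A$.

Let $B$ be a multiarc drawn disjointly from $A$. Each arc of $B$ cuts off from its piece exactly one disc with no puncture or marked point. This disc meets the oriented boundary of the piece in an interval. Put an opening bracket at the start of the interval and a closing bracket at its end. Now read off the brackets segment by segment, writing a bar after each segment. This gives a word in three letters of length
\[ 2|A|+2|B|\leq 12|\chi(S)|\leq 18\xi, \]
which we pad with bars to length $18\xi$.

The intervals in a piece are nested or disjoint, so they are recovered by matching the brackets cyclically around that piece. Each interval determines its arc. Hence the word determines $B$.
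\end{proof}

If every curve of a multicurve $m$ cuts $s$, let $\kappa_s(m)$ be the multiarc into which $s$ cuts $m$, with parallel arcs identified. It is filling if $s$ and $m$ fill, and multicurves that miss give multiarcs that miss. The curves missing both $s$ and $m$ are those that can be drawn in $S_s$ disjointly from $\kappa_s(m)$. So by Lemma \ref{boundary}(1), $s$ and $\kappa_s(m)$ determine $\partial F(s,m)$.

For curves $x,y$, let $T(x,y;L)$ be the union of all terms at which some filling multipath from $x$ to $y$ of length at most $L$ is tight.

\begin{thm}\label{count}
$|T(x,y;L)|\leq L^2\xi\, 3^{9L^2\xi}$.
\end{thm}

\begin{proof}
Fix $n$ with $2\leq n\leq L$, and consider the sweeps of filling multipaths $x=w_0,\dots,w_n=y$. We claim that once $s=s_i$ is known, there are at most $3^{18\xi(n-i-2)}$ possibilities for $s_{i+1}$.

If $i=n-2$ then $s_{i+1}=\partial F(s,y)$. If $i\leq n-3$, then each of $w_{i+3},\dots,w_n$ fills with $s$ by Lemma \ref{sweep}(1). Every curve of $w_{i+2},\dots,w_n$ misses one of these, and so cuts $s$. We therefore have a sequence of multiarcs
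\[ \kappa_s(y)=\kappa_s(w_n),\ \kappa_s(w_{n-1}),\ \dots,\ \kappa_s(w_{i+2}), \]
in which each term before the last is filling and misses the next. The first term is known and the last determines $s_{i+1}$. The claim follows from Lemma \ref{arcs}.

Multiplying over $i$, there are at most $3^{9\xi(n-1)(n-2)}$ sweeps, each containing at most $n\xi$ curves. By Lemma \ref{sweep}(2) these curves, for $2\leq n\leq L$, include all of $T(x,y;L)$.
\end{proof}

\section{Constructing filling paths}\label{sec:construct}

The next lemma supplies the paths to which Theorem \ref{count} will be applied. Its proof works in any connected graph, if `fill' is read as `are at distance at least $3$'.

\begin{lem}\label{cheap}
Let $\gamma$ be a geodesic and let $x,y$ be curves with
\[ d(x,y)>3d(x,\gamma)+3d(y,\gamma). \]
Then there is a filling path from $x$ to $y$, of length at most $2d(x,y)$, that runs along $\gamma$ from a vertex $x'$ to a vertex $y'$, where
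\[ d(x,x')\leq 3d(x,\gamma)\quad\text{and}\quad d(y,y')\leq 3d(y,\gamma). \]
\end{lem}

\begin{proof}
Let each edge of $\gamma$ cost $1$ and every other edge cost $2$. Among the cheapest paths from $x$ to $y$, let $P$ be one with the fewest edges. Its length is at most its cost, which is at most $2d(x,y)$. If $P$ visits two vertices of $\gamma$ then it follows $\gamma$ between them, because any other route costs more.

Consider a subpath of $P$ with at least three edges. If it lies in $\gamma$, its ends are at distance at least $3$. If not, it costs at least $4$. A path of length at most $2$ between its ends would then cost no more and have fewer edges, so there is no such path. Hence $P$ is filling.

Next suppose that a subpath of $P$ from $u$ to $u'$ uses no edge of $\gamma$, so that it costs at least $2d(u,u')$. Put $\rho=d(u,\gamma)+d(u',\gamma)$. One could instead go from $u$ to a nearest vertex of $\gamma$, along $\gamma$ to a vertex nearest $u'$, and then to $u'$, at a cost of at most $2\rho+(d(u,u')+\rho)$. Therefore
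\[ d(u,u')\leq 3d(u,\gamma)+3d(u',\gamma). \]
By hypothesis this fails for $P$ itself, so $P$ meets $\gamma$. Let $x'$ and $y'$ be its first and last vertices on $\gamma$, and apply the inequality to the subpaths from $x$ to $x'$ and from $y'$ to $y$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Bounding slices}

Hyperbolicity enters now, to ensure that the cheapest path passes through a given curve of the slice.

\begin{thm}\label{slices}
Let $\delta\geq 3$ be a hyperbolicity constant for the curve graphs of all surfaces $S$ with $\xi(S)\geq 2$. There is an integer $K$, depending only on $\delta$, such that the following hold for every such $S$, all curves $a,b$, and every curve $c$ on a multigeodesic from $a$ to $b$.
\begin{enumerate}
\item $|G(a,b)\cap N_{2\delta}(c)|\leq K^{\xi(S)}$.
\item If $r\geq 0$ and $d(c,\{a,b\})>r+10\delta+1$, then $|G(a,b;r)\cap N_{2\delta}(c)|\leq K^{\xi(S)}$.
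\end{enumerate}
\end{thm}

\begin{proof}
We treat both statements together, taking $r=0$ in (1). Let $D=\lfloor 9\delta\rfloor+1$ and $L=4D$. Fix a geodesic from $a$ to $b$ through $c$, and on it take the vertices $x\in[a,c]$ and $y\in[c,b]$ with
\[ d(x,c)=\min\{D,d(a,c)\},\qquad d(c,y)=\min\{D,d(c,b)\}. \]
If $r>0$ then $d(a,x)$ and $d(y,b)$ both exceed $r+\delta$. We shall prove that
\[ G(a,b;r)\cap N_{2\delta}(c)\subset T(x,y;L)\cup\{a,b\}. \]
By Theorem \ref{count} we may then take $K=3^{10L^2}$.

Let $v\neq a,b$ belong to the slice. Then $v\in m_j$ for some tight multigeodesic $m_0,\dots,m_n$ from a curve of $N_r(a)$ to a curve of $N_r(b)$. Our hypotheses give $d(v,\{a,b\})>r$, so $0<j<n$. Choose curves $v_i\in m_i$ with $v_j=v$. Let $\gamma$ be the geodesic $v_0,\dots,v_n$, and let $\gamma^-$ and $\gamma^+$ be its parts from $v_0$ to $v$ and from $v$ to $v_n$.

\smallskip
\textit{Step 1: $x$ is close to $\gamma^-$ and $y$ is close to $\gamma^+$.} If $x=a$ then $r=0$ and $x=v_0$. Suppose that $x\neq a$, so $d(x,c)=D$. Then $x$ is within $\delta$ of a geodesic $[v_0,c]$. This is clear if $r=0$. If $r>0$ it follows from the triangle $a,v_0,c$, because $d(x,[a,v_0])>\delta$. By the triangle $v_0,v,c$, the vertex $x$ is within $2\delta$ of $\gamma^-\cup[v,c]$. But
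\[ d(x,[v,c])\geq D-2\delta>7\delta. \]
So some vertex $x''\in\gamma^-$ has $d(x,x'')\leq 2\delta$. The same argument applies to $y$ and $\gamma^+$.

\smallskip
\textit{Step 2: the cheapest path passes through $v$.} By Step 1 we have $d(x,c)\geq 3d(x,\gamma)$, strictly if $x\neq a$, and likewise for $y$. Adding these gives the hypothesis of Lemma \ref{cheap}, unless $x=a$ and $y=b$, in which case that hypothesis only says $n>0$. Let $P$, $x'$ and $y'$ be as in the lemma. The length of $P$ is at most $L$.

If $x=a$ then $x'=v_0$. Otherwise $d(x,x')\leq 6\delta$, and the triangle $x,x',x''$ shows that the part of $\gamma$ between $x''$ and $x'$ lies in $N_{7\delta}(x)$. As $d(x,v)>7\delta$, this part avoids $v$. So $x'\in\gamma^-$, and moreover $d(x',v)>\delta\geq 3$. Arguing in the same way for $y'$, we find that $P$ runs consecutively through all the vertices $v_i$ of $\gamma$ with $|i-j|\leq 2$.

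\smallskip
\textit{Step 3: restoring the multicurves.} In $P$, replace $v_{j-1},v_j,v_{j+1}$ by $m_{j-1},m_j,m_{j+1}$. By Step 2, and because $m_0$ and $m_n$ are single curves, the result is a multipath from $x$ to $y$. It is filling, since terms have only been enlarged, and it is tight at the term $m_j$. Thus $v\in T(x,y;L)$.
\end{proof}

\subsection{Invariant geodesics and stable lengths}

For the applications we quote three facts. Any two curves are joined by a tight multigeodesic \cite[Lemma 4.5]{MM2}. Pseudo-Anosovs have positive stable length \cite[Proposition 4.6]{MM1}. There is an algorithm that computes $d(a,b)$ from $S$, $a$ and $b$ \cite{Shack}. From now on we take $\delta$ to be an integer.

The next proof removes loops from a long path, as one does when finding cycles of least mean weight in a finite graph (compare \cite{Karp}).

\begin{thm}\label{axis}
For every pseudo-Anosov $\phi$ there is $k$ with $1\leq k\leq K^{\xi(S)}$ such that $\phi^k$ preserves a bi-infinite geodesic. In particular so does $\phi^m$, where $m=(K^{\xi(S)})!$.
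\end{thm}

\begin{proof}
Put $\ell=\|\phi\|>0$ and $M=K^\xi$. By the triangle inequality, $d(u,\phi^ku)\geq k\ell$ for every curve $u$ and integer $k$. If equality holds for some $u$ and some $0<|k|\leq M$, then $k>0$ and the translates of $[u,\phi^ku]$ under powers of $\phi^k$ form the required geodesic. Suppose that equality never holds in this range. Since distances are integers, there is then $\epsilon>0$ with
\[ d(u,\phi^ku)\geq k\ell+\epsilon\quad\text{for all $u$ and all $0<|k|\leq M$.} \]

Fix a curve $a$ and let $r=\max_{0\leq i\leq M}d(a,\phi^ia)$. For large $N$ put $b=\phi^Na$, and let $\gamma$ be a geodesic chosen from a tight multigeodesic joining $a$ to $b$. The geodesics $\gamma,\phi\gamma,\dots,\phi^M\gamma$ run from $N_r(a)$ to $N_r(b)$, and their vertices lie in $G(a,b;r)$.

Let $c$ be a vertex of $\gamma$ with $d(c,\{a,b\})>r+10\delta+1$. Quadrilaterals are $2\delta$-slim, so each of these $M+1$ geodesics has a vertex in $N_{2\delta}(c)$. By Theorem \ref{slices}, two of them share one, say $\phi^iu=\phi^{i'}u'$ with $u,u'\in\gamma$ and $i\neq i'$. Now $d(a,u)=d(\phi^ia,\phi^iu)$ differs from $d(a,c)$ by at most $r+2\delta$, and the same holds for $u'$. So within $r+2\delta$ of $c$, the geodesic $\gamma$ has a segment running from some curve to its image under $\phi^k$, with $0<|k|\leq M$.

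As $\gamma$ has length at least $N\ell$, varying $c$ gives $q\geq\eta N$ disjoint segments of this kind, where $\eta>0$ does not depend on $N$. Let $\sigma$ be the sum of their exponents $k$. Their total length is at least $\sigma\ell+q\epsilon$. Delete them from last to first, each time closing the gap by applying $\phi^{-k}$ to the part of the path that follows. What remains is a path from $a$ to $\phi^{N-\sigma}a$, so it has length at least $(N-\sigma)\ell$. Therefore $d(a,\phi^Na)\geq N(\ell+\eta\epsilon)$ for all large $N$, contrary to the definition of $\ell$.
\end{proof}

\begin{thm}\label{algorithm}
There is an algorithm which, given $S$ and a pseudo-Anosov $\phi$, computes $\|\phi\|$.
\end{thm}

\begin{proof}
We use a variant of Shackleton's argument \cite[Section 7]{Shack}. By Theorem \ref{axis}, $\psi=\phi^m$ translates a geodesic $\alpha$ by the positive integer $t=m\|\phi\|$. Take any curve $a$, let $a'$ be a nearest vertex of $\alpha$, and put $n=8\delta+2$. Some vertex $z$ of $\alpha$ between $a'$ and $\psi^na'$ is more than $4\delta$ from both.

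A point of $[a,a']$ within $2\delta$ of $\alpha$ is within $2\delta$ of $a'$. So $z$ is more than $2\delta$ from $[a,a']$, and similarly from $[\psi^na,\psi^na']$. Hence $z$ is within $2\delta$ of $[a,\psi^na]$, and $d(a,a')$ is at most the computable number $R=d(a,\psi^na)+2\delta$. For $N=2R+1$ we have
\[ Nt\leq d(a,\psi^Na)\leq Nt+2R<N(t+1). \]
The algorithm returns $\|\phi\|=\frac{1}{m}\lfloor d(a,\psi^Na)/N\rfloor$.
\end{proof}

\end{document}
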